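\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{shuffle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\KP}{K_P(\x)}
\newcommand{\KQ}{K_Q(\x)}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathsf{e}}
\DeclareMathOperator{\lev}{lev}

\title{$P$-Partition Generating Functions Distinguish Bipartite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

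\begin{abstract}
A conjecture of Aval, Djenabou, and McNamara, first raised as a question by Hasebe and Tsujie, states that the \emph{$P$-partition generating function} distinguishes posets whose Hasse diagrams are trees. We prove it for all bipartite trees, that is, those with no three-element chain. Such a poset is in fact determined by its generating function among all finite posets. It follows that every tree can be recovered from the chromatic quasisymmetric function of either of its bipartite orientations. The proof rests on a theorem valid for all orientations: a properly colored tree is determined by the color words of its linear extensions, even modulo shuffle products. We conclude by showing that the conjecture holds for all trees once the elements are weighted by their ranks modulo $3$.
\end{abstract}

\maketitle

\section{Introduction}
The order-preserving maps from a finite poset $P$ to $\Z^+$ are counted by a quasisymmetric function $\KP$, the \emph{$P$-partition generating function}. In this paper, we ask whether $P$ can be recovered from $\KP$ when its Hasse diagram is a tree. This was posed as a problem by Hasebe and Tsujie \cite[Problem 6.1]{HasebeTsujie}, and Aval, Djenabou, and McNamara \cite[Conjecture 1.2]{ADM} conjectured that the answer is yes after checking all cases with at most $11$ elements. It is the poset counterpart of Stanley's question of whether the chromatic symmetric function distinguishes trees \cite{StanleyChromatic}.

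Non-isomorphic posets can have the same generating function, as shown by McNamara and Ward \cite{McNamaraWard}. Hasebe and Tsujie \cite{HasebeTsujie} proved that this does not happen for rooted trees (see also \cite{Zhou}). Liu and Weselcouch proved the same for posets of width two and some other Greene shapes \cite{LW1}, and for all series-parallel posets \cite{LW2}. The proofs for rooted trees and series-parallel posets take $P$ apart using ordinal sums and disjoint unions, the latter being detected by unique factorization. They therefore stop at the four-element zigzag $N$, which is neither.

We settle the conjecture for \emph{bipartite} trees, in which every element is minimal or maximal and so every path is a zigzag. Our main result, Theorem~\ref{thm:main}, says that if $P$ is a bipartite tree and $Q$ is any poset with $\KP=\KQ$, then $Q \cong P$. There is no restriction on the underlying tree, since every tree has a bipartite orientation. As a consequence, the chromatic quasisymmetric function of Shareshian and Wachs \cite{ShareshianWachs} and Ellzey \cite{Ellzey} distinguishes these orientations of all trees. This is the bipartite case of a question of Alexandersson and Sulzgruber \cite{AlexanderssonSulzgruber}, stated as \cite[Conjecture 1.1]{ADM}.

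The difficulty is that an unrooted tree offers no vertex at which to start an induction. We overcome it with a linear functional that, like the functionals $\eta$ and $\tilde\eta$ of \cite{LW2}, vanishes on products. Its value on a tree is a polynomial with one irreducible factor for the center of the tree and one for each branch at the center. We construct it from a rational function identity of Greene \cite{Greene}, and once it is available we argue by unique factorization in the spirit of \cite{HasebeTsujie}.

The construction applies to any properly colored tree, and it shows that such a tree is determined by the color words of its linear extensions modulo shuffle products (Theorem~\ref{thm:colored}). The closest earlier result is due to Michos \cite{Michos}, who determined when two single words agree up to sign modulo shuffle products; this corresponds to paths, with arbitrary colorings. Using three colors, we obtain a weighted version of $\KP$ that distinguishes all posets whose Hasse diagrams are trees (Theorem~\ref{thm:weighted}). We do not prove the unweighted conjecture for trees containing three-element chains.

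The paper is organized as follows. Section 2 contains background material; Section 3 constructs two functionals on the shuffle algebra; Section 4 combines them to reconstruct colored trees; Section 5 uses power sums to transfer this result to $\KP$; and Section 6 treats arbitrary orientations.

\section{Preliminaries}
Here we fix notation for posets, words, and colorings. General references are \cite{LW2, Reutenauer, StanleyEC2}.

\subsection{Posets and $P$-partitions}
Let $P=(P,\prec)$ be a poset with $n$ elements, and let $\omega\colon P \to [n]$ be a bijection, called a \emph{labeling}. A \emph{$(P,\omega)$-partition} is an order-preserving map $\theta\colon P \to \Z^+$ such that $\omega$ is order-preserving on each fiber of $\theta$. We set
\[K_{(P,\omega)}(\x) = \sum_\theta \prod_{p \in P} x_{\theta(p)},\]
summing over all $(P,\omega)$-partitions. This series is quasisymmetric. For a composition $\alpha = (\alpha_1, \dots, \alpha_l)$, its coefficient on the monomial quasisymmetric function $M_\alpha$ is the number of $(P,\omega)$-partitions $\theta\colon P \to [l]$ with $|\theta^{-1}(i)| = \alpha_i$ for all $i$.

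We write $\KP$ when $\omega$ is order-preserving and $\Kbar_P(\x)$ when $\omega$ is order-reversing. Thus $\KP$ counts all order-preserving maps and $\Kbar_P(\x)$ counts the strict ones. Disjoint union and ordinal sum are denoted by $\sqcup$ and $\oplus$. We will use the following known facts.

\begin{lemma}\label{lem:known}
Let $P$ and $Q$ be posets.
\begin{enumerate}[(a)]
\item \cite[\S 3]{McNamaraWard} We have $\KP=\KQ$ if and only if $\Kbar_P(\x) = \Kbar_Q(\x)$.
\item \cite[Corollary 4.21]{LW2} If $\KP = \KQ$ and $P = P_1 \sqcup P_2$, then $Q = Q_1 \sqcup Q_2$ with $K_{Q_i}(\x) = K_{P_i}(\x)$ for $i=1,2$.
\item \cite[Lemma 2.7]{LW1} Statement (b) also holds with $\oplus$ in place of $\sqcup$.
\end{enumerate}
\end{lemma}

A poset is \emph{bipartite} if it has no three-element chain. A \emph{tree poset} is a poset whose Hasse diagram is a tree, so tree posets are the same as oriented trees.

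A \emph{rooted tree} is a tree poset $T$ with a greatest element, its \emph{root}. (This is dual to the convention of \cite{HasebeTsujie}.) Each non-root element $v$ is covered by a unique element $v^+$. We write $T_v = \{p \in T \mid p \preceq v\}$, which is a rooted tree with root $v$. The \emph{branches} of $T$ are the trees $T_v$ for which $v^+$ is the root. A \emph{rooted forest} is a disjoint union of rooted trees.

\subsection{Words and shuffles}
Fix a positive integer $m$, and call the elements of $[m]$ \emph{colors}. Let $\A = \Q\langle \e_1, \dots, \e_m\rangle$ be the free associative algebra. We identify a word $w_1 \cdots w_n$ in the colors with the monomial $\e_{w_1} \cdots \e_{w_n}$, and we let $\langle \cdot, \cdot \rangle$ be the bilinear form for which the words are orthonormal. The \emph{shuffle product} $u \shuffle w$ of two words is the sum of all their interleavings, with multiplicity.

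For $f, f' \in \A$, we write $f \equiv f'$ if $f - f'$ is a linear combination of shuffle products of pairs of nonempty words. A \emph{Lie polynomial} is an element of the Lie subalgebra of $\A$ generated by $\e_1, \dots, \e_m$.

\begin{thm}[\cite{Ree}; see {\cite[Theorem 3.1]{Reutenauer}}]\label{thm:ree}
Let $f \in \A$ be homogeneous of positive degree. Then $f \equiv 0$ if and only if $f$ is orthogonal to every Lie polynomial.
\end{thm}

Let $R$ be a commutative $\Q$-algebra. The \emph{convolution} of two linear maps $g,h \colon \A \to R$ is given on words by
\[(g * h)(w_1 \cdots w_n) = \sum_{i=0}^n g(w_1 \cdots w_i)\,h(w_{i+1} \cdots w_n).\]
A linear map $g$ is a \emph{character} if it sends the empty word to $1$ and $g(u \shuffle w) = g(u)g(w)$ for all $u$ and $w$. A linear map $\tau$ is an \emph{infinitesimal character} if it vanishes on the empty word and on all $f \equiv 0$.

Shuffle and deconcatenation make $\A$ a Hopf algebra, so the characters form a group under convolution. Let $\epsilon$ be its identity. Then $\tau$ is an infinitesimal character exactly when $\epsilon + \delta\tau$ is a character with values in $R[\delta]/(\delta^2)$. Hence if $g$ is a character and $\tau$ is an infinitesimal character, then $g * \tau * g^{-1}$ is again an infinitesimal character.

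\subsection{Colored posets}
A \emph{colored poset} is a poset $P$ together with a map $\kappa\colon P \to [m]$. It is \emph{properly colored} if $\kappa(p) \neq \kappa(q)$ whenever $q$ covers $p$. Isomorphisms of colored posets and of colored graphs are required to preserve colors.

\begin{defn}
For a colored poset $P$ with $n$ elements, let
\[W_P = \sum_{\pi} \e_{\kappa(\pi_1)}\e_{\kappa(\pi_2)} \cdots \e_{\kappa(\pi_n)} \in \A,\]
where $\pi = (\pi_1, \dots, \pi_n)$ ranges over the linear extensions of $P$, listed from bottom to top.
\end{defn}

Interleaving two linear extensions, or cutting one in two, gives the formulas
\begin{align}
W_{P \sqcup Q} &= W_P \shuffle W_Q, \label{eq:product}\\
(g*h)(W_P) &= \sum_{I} g(W_I)\, h(W_{P \setminus I}), \label{eq:coproduct}
\end{align}
where $I$ ranges over the order ideals of $P$.

The next observation is the arrow-reversing relation familiar from the graph description of Lie coalgebras \cite{SinhaWalter}.

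\begin{lemma}\label{lem:flip}
If two colored tree posets $P$ and $Q$ are orientations of the same colored tree, then $W_P \equiv \pm W_Q$.
\end{lemma}

\begin{proof}
We may assume that they differ in the direction of one edge. Deleting this edge leaves a poset $P_1 \sqcup P_2$, and each of its linear extensions is a linear extension of exactly one of $P$ and $Q$. Thus $W_P + W_Q = W_{P_1} \shuffle W_{P_2} \equiv 0$.
\end{proof}

\section{Two functionals on the shuffle algebra}
Throughout this section, $u = u_1 \cdots u_N$ is a word and
\[R = \Q[t_1, \dots, t_N, y_1, \dots, y_m].\]
We construct a character that vanishes on tall trees and an infinitesimal character that factors over the edges of a tree.

\subsection{The character $g_u$}
For a color $a$ and $t \in R$, let $g_{a,t}$ send $\e_a^k$ to $t^k/k!$ for all $k \geq 0$ and send every other word to $0$. This is a character because $\e_a^k \shuffle \e_a^l = \binom{k+l}{k}\e_a^{k+l}$. We define the character
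\[g_u = g_{u_1,t_1} * g_{u_2,t_2} * \cdots * g_{u_N, t_N}.\]

\begin{defn}
A \emph{$u$-partition} of a properly colored poset $P$ is an order-preserving map $\theta \colon P \to [N]$ with $u_{\theta(p)} = \kappa(p)$ for all $p \in P$. We say that $P$ \emph{fits in $u$} if it has a $u$-partition.
\end{defn}

Since the coloring is proper, every $u$-partition is strictly order-preserving.

\begin{lemma}\label{lem:gu}
If $P$ is properly colored, then
\[g_u(W_P) = \sum_\theta \prod_{p \in P} t_{\theta(p)},\]
where $\theta$ ranges over the $u$-partitions of $P$. In particular, $g_u(W_P) \neq 0$ if and only if $P$ fits in $u$.
\end{lemma}

\begin{proof}
By \eqref{eq:coproduct}, $g_u(W_P)$ is the sum over all order-preserving maps $\theta \colon P \to [N]$ of $\prod_i g_{u_i,t_i}(W_{\theta^{-1}(i)})$. This product is $0$ unless $\theta$ is a $u$-partition. In that case each fiber is an antichain, so a fiber $\theta^{-1}(i)$ of size $k$ contributes $k! \cdot t_i^k/k! = t_i^k$.
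\end{proof}

\subsection{The infinitesimal character $\tau$}
Attach an indeterminate $\xi_p$ to each element of a nonempty poset $P$. For an ordering $\pi = (\pi_1, \dots, \pi_n)$ of the elements, put
\[G_\pi = \prod_{i=1}^{n-1} \frac{1}{\xi_{\pi_{i+1}} - \xi_{\pi_i}},\]
and let $G_P$ be the sum of $G_\pi$ over the linear extensions of $P$. The following is a special case of a theorem of Greene \cite{Greene} (see also \cite{BFLR}). We include the short proof.

\begin{lemma}\label{lem:greene}
If $T$ is a rooted tree, then $G_T = \prod_v (\xi_{v^+} - \xi_v)^{-1}$, where $v$ ranges over the non-root elements. If $F$ is a rooted forest with at least two components, then $G_F = 0$.
\end{lemma}

\begin{proof}
Let $F$ be a rooted forest with roots $r_1, \dots, r_k$, and let $E$ be the product of $(\xi_{v^+} - \xi_v)^{-1}$ over its non-root elements. The linear extensions of $F$ that end in $r_i$ are the linear extensions of the rooted tree $F_i$ formed by placing the other roots below $r_i$. If the first claim holds for $F_i$, then
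\[G_{F_i} = E \prod_{j \neq i} \frac{1}{\xi_{r_i} - \xi_{r_j}}.\]
When this is so for every $i$, partial fractions give
\begin{equation}\label{eq:partial}
\sum_{i=1}^k \frac{G_{F_i}}{z - \xi_{r_i}} = E \prod_{i=1}^k \frac{1}{z - \xi_{r_i}}.
\end{equation}

The first claim now follows by induction on $|T|$, the case $|T|=1$ being trivial. Indeed, if $T$ has root $o$, then for $F = T \setminus \{o\}$ and $z = \xi_o$ the left side of \eqref{eq:partial} is $G_T$. For the second claim, multiply \eqref{eq:partial} by $z$ and let $z \to \infty$.
\end{proof}

We would like to replace each $\xi_p$ by the integer $\kappa(p)$. A single term $G_\pi$ may have a pole there, but these poles disappear after symmetrizing.

\begin{prop}\label{prop:tau}
There is an infinitesimal character $\tau \colon \A \to R$ such that, for every properly colored rooted tree $T$ with root $o$,
\[\tau(W_T) = y_{\kappa(o)} \prod_{v \neq o} \frac{y_{\kappa(v)}}{\kappa(v^+) - \kappa(v)}.\]
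\end{prop}

\begin{proof}
Let $\tau$ vanish on the empty word. Given a nonempty word $w$, choose a colored set $V$ with the same multiset of colors as $w$, and let $\mathfrak S$ be the group of color-preserving permutations of $V$. This group acts simply transitively on the orderings of $V$ with color word $w$. Let $H_w$ be the average of $G_\pi$ over these orderings, so that $H_w$ is invariant under $\mathfrak S$.

The denominator of each $G_\pi$ divides the Vandermonde product $\Delta$ of the variables $\xi_p$. Thus $\Delta H_w$ is a polynomial. If $p \neq q$ have the same color, then this polynomial changes sign when $\xi_p$ and $\xi_q$ are exchanged, so it is divisible by $\xi_p - \xi_q$. Hence the denominator of $H_w$ involves only factors $\xi_p - \xi_q$ with $\kappa(p) \neq \kappa(q)$, and we may define
\[\tau(w) = H_w\big|_{\xi_p = \kappa(p)} \cdot \prod_{p \in V} y_{\kappa(p)}.\]

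For any poset $P$ on $V$, the sum of $H_w$ over the color words of the linear extensions of $P$ is
\[\frac{1}{|\mathfrak S|} \sum_{s \in \mathfrak S} s(G_P).\]
A shuffle product of two nonempty words equals $W_P$ for a disjoint union $P$ of two colored chains, and then $G_P = 0$ by Lemma~\ref{lem:greene}. So $\tau$ is an infinitesimal character. If $P=T$ is a properly colored rooted tree, then by Lemma~\ref{lem:greene} each $s(G_T)$ is regular at the point $\xi_p = \kappa(p)$, with value $\prod_{v \neq o}(\kappa(v^+) - \kappa(v))^{-1}$. This gives the stated formula.
\end{proof}

\section{Reconstruction of colored trees}
In this section, we show that a properly colored tree can be recovered from $W_P$ modulo shuffle products, where $P$ is any of its orientations.

The proof has three steps. By Lemma~\ref{lem:flip} we may orient the tree toward any vertex, and we first choose a vertex that makes the tree as short as possible. Next we evaluate the infinitesimal character $g_u * \tau * g_u^{-1}$ on the tree, for a word $u$ that is just too short for the tree to fit. This functional makes no reference to a root, but its value turns out to be a product over the branches at the chosen vertex. Finally, we show that the factors are irreducible and determine the branches.

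\subsection{Central roots}
Let $u^{(N)}$ consist of the first $N$ letters of the periodic word $12\cdots m\,12 \cdots m \cdots$.

\begin{defn}
The \emph{level} $\lev(T)$ of a properly colored rooted tree $T$ is the least $N$ such that $T$ fits in $u^{(N)}$. We say that $T$ is \emph{centrally rooted} if no other choice of root for the same colored tree has smaller level.
\end{defn}

If $N = \lev(T)$, then every $u^{(N)}$-partition of $T$ sends the root to $N$ and all other elements to smaller values. Therefore $\lev(T)$ is congruent modulo $m$ to the color of the root, and every branch of $T$ has level less than $\lev(T)$.

\begin{lemma}\label{lem:center}
If $T$ is centrally rooted and $v$ is not the root, then $\lev(T \setminus T_v) \geq \lev(T)$.
\end{lemma}

\begin{proof}
Let $B$ be the branch containing $v$, and let $A = T \setminus B$. Since $A \subseteq T \setminus T_v$, it is enough to show that $\lev(A) \geq \lev(T)$.

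The roots of $A$ and $B$ are adjacent, so they have different colors, and hence $\lev(A) \neq \lev(B)$. Let $N$ be the larger of these two levels. Choose $u^{(N)}$-partitions of $A$ and $B$ that send their roots to $\lev(A)$ and $\lev(B)$, respectively. Their union is a $u^{(N)}$-partition of the whole tree, rooted at whichever of these two roots is sent to $N$. As $T$ is centrally rooted, $N \geq \lev(T)$. But $\lev(B) < \lev(T)$, so $N = \lev(A)$.
\end{proof}

\subsection{A product formula}
The factors in our formula are the following polynomials.

\begin{defn}
Fix a word $u$. Let $B$ be a properly colored rooted tree whose root has color $b$, and let $a \neq b$ be a color. Define $\Phi^a_B \in R$ recursively by
\begin{equation}\label{eq:Phi}
\Phi^a_B = g_u(W_B) + \frac{y_b}{a-b} \prod_{C} \Phi^b_{C},
\end{equation}
where $C$ ranges over the branches of $B$.
\end{defn}

\begin{prop}\label{prop:product}
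Let $u = u^{(N)}$ and $D_N = g_u * \tau * g_u^{-1}$. Suppose that $T$ is a properly colored, centrally rooted tree with $\lev(T) > N$ whose root has color $a$. Then
\[D_N(W_T) = y_a \prod_B \Phi^a_B,\]
where $B$ ranges over the branches of $T$.
\end{prop}

\begin{proof}
We evaluate both sides of the identity $D_N * g_u = g_u * \tau$ on $W_T$ using \eqref{eq:coproduct}.

The left side gives $\sum_I D_N(W_I)\,g_u(W_{T \setminus I})$. Since $D_N$ is an infinitesimal character, \eqref{eq:product} shows that $D_N(W_I) = 0$ unless the ideal $I$ is nonempty and connected, that is, unless $I = T_v$ for some $v$. If $v$ is not the root, then $T \setminus T_v$ does not fit in $u$ by Lemma~\ref{lem:center}, so $g_u(W_{T \setminus T_v}) = 0$. Only the term $I = T$ survives, and it equals $D_N(W_T)$.

The right side gives $\sum_J g_u(W_{T \setminus J})\,\tau(W_J)$, where $J$ ranges over the subtrees of $T$ containing the root. Here $\tau(W_J)$ is the product over the elements of $J$ given in Proposition~\ref{prop:tau}, and $g_u(W_{T \setminus J})$ is the product of $g_u(W_{T_v})$ over the maximal elements $v$ of $T \setminus J$. The intersections of $J$ with the different branches can be chosen independently, so the sum is $y_a$ times a product over the branches.

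Consider a branch $B$ whose root has color $b$. If $J$ misses $B$, then $B$ contributes $g_u(W_B)$. Otherwise $J$ contains the root of $B$, which contributes $y_b/(a-b)$, and we make the same kind of choice independently in each branch of $B$. This is the recursion \eqref{eq:Phi}, so the factor belonging to $B$ is $\Phi^a_B$.
\end{proof}

\begin{example}
Let $m=2$ and $k,l \geq 1$. Let $T$ have a root of color $1$ covering two elements of color $2$, which in turn cover $k$ and $l$ leaves of color $1$. Then $T$ is centrally rooted of level $3$, and
\[D_2(W_T) = y_1\bigl(t_1^kt_2 - y_2(t_1+y_1)^k\bigr)\bigl(t_1^lt_2 - y_2(t_1+y_1)^l\bigr).\]
The part of degree $1$ in the variables $y_i$ is $y_1t_1^{k+l}t_2^2$, which only records the number of elements at each depth. The full polynomial records how the leaves are divided between the two branches.
\end{example}

\subsection{Irreducibility of $\Phi^a_B$}
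By Lemma~\ref{lem:gu}, the recursion \eqref{eq:Phi} expands as follows. The polynomial $\Phi^a_B$ is a sum over the order-preserving maps $\theta \colon B \to [N] \cup \{\infty\}$ such that $u_{\theta(v)} = \kappa(v)$ whenever $\theta(v)$ is finite. The term indexed by $\theta$ is
\begin{equation}\label{eq:weight}
\prod_{\theta(v) < \infty} t_{\theta(v)} \prod_{\theta(v) = \infty} \frac{y_{\kappa(v)}}{\kappa(v^+) - \kappa(v)},
\end{equation}
where $\kappa(v^+)$ is read as $a$ when $v$ is the root.

Give the variable $t_i$ the color $u_i$ and the variable $y_d$ the color $d$. Then $\Phi^a_B$ is homogeneous in the variables of each color separately, and hence so is each of its factors.

\begin{lemma}\label{lem:irreducible}
Let $u$ be any word. If $B$ fits in $u$, then $\Phi^a_B$ is irreducible in $R$.
\end{lemma}

\begin{proof}
We induct on the length $N$ of $u$. No tree fits in the empty word, so let $N \geq 1$. If $B$ has one element, then $\Phi^a_B$ has degree $1$, so assume that $|B| \geq 2$.

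Put $d = u_1$. Let $L$ be the set of minimal elements of $B$ of color $d$, and let $k = |L|$. Note that $L$ does not contain the root. In \eqref{eq:weight}, only elements of $L$ can be sent to $1$, and changing the values on $L$ to $1$ always gives another allowed map. Therefore $B \setminus L$ fits in $u_2 \cdots u_N$, the polynomial $\Phi^a_B$ has degree $k$ in $t_1$, and its coefficient of $t_1^k$ is the polynomial $\Phi^a_{B \setminus L}$ formed with the word $u_2 \cdots u_N$ and the variables $t_2, \dots, t_N$. By induction, this leading coefficient is irreducible.

Suppose that $\Phi^a_B$ is reducible. Then it has an irreducible factor $h$ whose leading coefficient in $t_1$ is a constant. So $h$ contains a monomial $t_1^j$ with $j \geq 1$, and by homogeneity $h$ involves only variables of color $d$. It follows that $h$ divides every coefficient of $\Phi^a_B$, viewed as a polynomial in the variables of the other colors.

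Consider the coefficient of $\prod_{\kappa(v) \neq d} y_{\kappa(v)}$. It comes from the maps $\theta$ that send all elements not of color $d$ to $\infty$. A non-minimal element of color $d$ covers an element of another color, so it must also be sent to $\infty$, while the elements of $L$ are unconstrained by the order. This coefficient is therefore a nonzero constant times a power of $y_d$ times
\[\prod_{v \in L} \left(s + \frac{y_d}{\kappa(v^+) - d}\right), \qquad \text{where } s = \sum_{i \colon u_i = d} t_i.\]
Since $h$ is irreducible and involves $t_1$, after scaling we have $h = s + \beta y_d$ for some nonzero $\beta \in \Q$.

Now set $y_c = 0$ for all $c \neq d$. This does not change $h$, so $h$ divides the resulting specialization of $\Phi^a_B$. Let $r$ be the root of $B$. If $\kappa(r) \neq d$, then by \eqref{eq:Phi} the specialization is $g_u(W_B)$. This is nonzero and does not involve $y_d$, a contradiction. If $\kappa(r) = d$, then no branch of $B$ has a root of color $d$, so the specialization is
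\[g_u(W_B) + \frac{y_d}{a-d}\, g_u(W_{B \setminus \{r\}}).\]
It must vanish at $y_d = -s/\beta$, which gives
\[\beta(a-d)\, g_u(W_B) = s \cdot g_u(W_{B \setminus \{r\}}).\]
But $B$ and $B \setminus \{r\}$ both fit in $u$ and have the same minimal elements. By Lemma~\ref{lem:gu}, the left side has degree $k$ in $t_1$ and the right side has degree $k+1$. This contradiction completes the proof.
\end{proof}

Unique factorization now recovers a tree from the product in Proposition~\ref{prop:product}.

\begin{lemma}\label{lem:recover}
Let $T$ and $T'$ be properly colored rooted trees whose roots have colors $a$ and $a'$, and suppose that every branch of $T$ fits in $u$. If
\begin{equation}\label{eq:recover}
y_a \prod_B \Phi^a_B = \lambda\, y_{a'} \prod_{B'} \Phi^{a'}_{B'}
\end{equation}
for some $\lambda \in \Q$, where the products are over the branches of $T$ and $T'$, then $T \cong T'$.
\end{lemma}

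\begin{proof}
We induct on $|T|$. The terms of \eqref{eq:recover} of total degree $1$ in $y_1, \dots, y_m$ give
\[y_a \prod_B g_u(W_B) = \lambda\, y_{a'} \prod_{B'} g_u(W_{B'}).\]
The left side is nonzero, so $a = a'$ and every branch of $T'$ fits in $u$. By Lemma~\ref{lem:irreducible}, both sides of \eqref{eq:recover} are then factorizations into irreducibles. Hence there is a bijection $B \mapsto B'$ between the branches of $T$ and those of $T'$ such that $\Phi^a_B$ and $\Phi^a_{B'}$ are proportional.

Remove from $\Phi^a_B$ and $\Phi^a_{B'}$ the terms that involve none of $y_1, \dots, y_m$. By \eqref{eq:Phi}, what remains is an identity of the form \eqref{eq:recover} for the rooted trees $B$ and $B'$. Every branch of $B$ fits in $u$, so $B \cong B'$ by induction. Therefore $T \cong T'$.
\end{proof}

We can now prove the reconstruction theorem.

\begin{thm}\label{thm:colored}
Let $P$ and $Q$ be properly colored tree posets. Then $W_P \equiv \lambda W_Q$ for some nonzero $\lambda \in \Q$ if and only if the Hasse diagrams of $P$ and $Q$ are isomorphic as undirected colored trees.
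\end{thm}

\begin{proof}
The ``if'' direction is Lemma~\ref{lem:flip}. For the converse, let $T$ and $T'$ be centrally rooted orientations of the two colored trees. By Lemma~\ref{lem:flip}, $W_T \equiv \pm\lambda W_{T'}$. By symmetry we may assume that $\lev(T) \leq \lev(T')$. Put $N = \lev(T) - 1$, so that every branch of $T$ fits in $u^{(N)}$.

Since $D_N$ is an infinitesimal character, $D_N(W_T) = \pm\lambda D_N(W_{T'})$. Proposition~\ref{prop:product} applies to both trees and turns this into an identity of the form \eqref{eq:recover}. By Lemma~\ref{lem:recover}, $T \cong T'$.
\end{proof}

\begin{remark}
Some hypothesis on the coloring is necessary. If $P$ has at least two elements and all have the same color, then $W_P \equiv 0$.
\end{remark}

\section{Bipartite trees}
We now return to quasisymmetric functions. Although $\KP$ does not mention colors, we will see that for a bipartite poset it determines $W_P$ modulo shuffle products. In this section, $m=2$.

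\subsection{Alternating labelings and power sums}
Let $P$ be properly colored with the colors $1$ and $2$. Call a labeling $\omega$ \emph{alternating} if every element of color $1$ has a smaller label than every element of color $2$. Define $S_k \in \A$ by
\[\sigma(z) = \sum_{k \geq 0} S_k z^k = \exp(z\e_1)\exp(z\e_2), \qquad \text{so that} \qquad S_k = \sum_{i+j=k} \frac{\e_1^i\,\e_2^j}{i!\,j!}.\]
Here and below, products in $\A$ are concatenation products.

\begin{lemma}\label{lem:M}
If $\omega$ is alternating, then
\[K_{(P,\omega)}(\x) = \sum_{\alpha} \langle S_{\alpha_1} S_{\alpha_2} \cdots S_{\alpha_l}, W_P \rangle\, M_\alpha,\]
where $\alpha = (\alpha_1, \dots, \alpha_l)$ ranges over the compositions of $|P|$.
\end{lemma}

\begin{proof}
By \eqref{eq:coproduct}, the coefficient on the right is the sum of $\prod_i \langle S_{\alpha_i}, W_{\theta^{-1}(i)} \rangle$ over all order-preserving maps $\theta \colon P \to [l]$ with fibers of sizes $\alpha_1, \dots, \alpha_l$. Let $F$ be a fiber of such a map. It is convex in $P$ and hence properly colored.

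If some element of $F$ of color $2$ lies below one of color $1$, then $\omega$ is not order-preserving on $F$, and $\langle S_{|F|}, W_F \rangle = 0$. Otherwise every cover relation of $F$ goes from color $1$ up to color $2$. Then $\omega$ is order-preserving on $F$, and the two color classes are antichains, say of sizes $i$ and $j$. The word $\e_1^i\e_2^j$ thus occurs $i!\,j!$ times in $W_F$, so $\langle S_{|F|}, W_F \rangle = 1$. The sum therefore counts $(P,\omega)$-partitions.
\end{proof}

The next lemma is a form of Lazard elimination (see \cite{Reutenauer}).

\begin{lemma}\label{lem:lazard}
The subalgebra of $\A$ generated by $S_1, S_2, \dots$ contains every homogeneous Lie polynomial of degree at least $2$.
\end{lemma}

\begin{proof}
This subalgebra contains the coefficients $\Psi_k$ of the series
\[\sum_{k \geq 1} \Psi_k z^{k-1} = \sigma(z)^{-1}\sigma'(z) = \exp(-z\e_2)(\e_1 + \e_2)\exp(z\e_2).\]
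Setting $z=0$ gives $\Psi_1 = \e_1 + \e_2$, and differentiating gives $k\Psi_{k+1} = [\Psi_k, \e_2]$. So the graded Lie algebra $\mathfrak h$ generated by the $\Psi_k$ is stable under bracketing with $\e_2$. Then $\mathfrak h + \Q\e_2$ is a Lie algebra containing $\e_1$ and $\e_2$, and hence it contains all Lie polynomials. Those that are homogeneous of degree at least $2$ must lie in $\mathfrak h$.
\end{proof}

\begin{remark}
The $\Psi_k$ are the images in $\A$ of the noncommutative power sums of the first kind \cite{NSym}. Thus $\langle \Psi_{\alpha_1} \cdots \Psi_{\alpha_l}, W_P\rangle$ is the coefficient of the quasisymmetric power sum $\psi_\alpha$ of \cite{BallantineEtc} in $K_{(P,\omega)}(\x)$, in the normalization of \cite{LW2}. In particular, pairing with $\Psi_n$ computes the functional $\eta$ of that paper.
\end{remark}

\begin{thm}\label{thm:alternating}
Let $P$ and $Q$ be properly $2$-colored tree posets with alternating labelings $\omega$ and $\omega'$. If $K_{(P,\omega)}(\x) = K_{(Q,\omega')}(\x)$ and $|P| \geq 2$, then the Hasse diagrams of $P$ and $Q$ are isomorphic as undirected colored trees.
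\end{thm}

\begin{proof}
The element $W_P - W_Q$ is homogeneous of degree $|P|$. By Lemma~\ref{lem:M} it is orthogonal to all products of the $S_k$, so by Lemma~\ref{lem:lazard} it is orthogonal to all Lie polynomials. Theorem~\ref{thm:ree} gives $W_P \equiv W_Q$, and Theorem~\ref{thm:colored} applies.
\end{proof}

\subsection{Distinguishing bipartite trees}
For a bipartite poset, the colors also record the direction of each edge. This leads to our main result.

\begin{thm}\label{thm:main}
Let $P$ be a bipartite poset whose Hasse diagram is a tree, and let $Q$ be any finite poset. If $\KP = \KQ$, then $P \cong Q$.
\end{thm}

\begin{proof}
The two posets have the same size $n$, and we may assume that $n \geq 2$. We first check that $Q$ is also a bipartite tree poset. By Lemma~\ref{lem:known}, $Q$ is connected and $\Kbar_P(\x) = \Kbar_Q(\x)$.

Suppose that $P$ has $i$ minimal and $j$ maximal elements. Then $\Kbar_P(x_1,x_2,0,\dots) = x_1^ix_2^j$. So $Q$ has a strict order-preserving map to $[2]$, which shows that it is bipartite, also with $i$ minimal and $j$ maximal elements. For either poset, a strict order-preserving map to $[3]$ sends minimal elements to $1$ or $2$ and maximal elements to $2$ or $3$. The coefficient of $x_1^{i-1}x_2^2x_3^{j-1}$ therefore counts the incomparable pairs consisting of a minimal and a maximal element. This is $ij$ minus the number of edges in the Hasse diagram. Hence the Hasse diagram of $Q$ has $n-1$ edges and is a tree.

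In both posets, give the minimal elements color $1$ and the maximal elements color $2$. Alternating labelings are then order-preserving, so Theorem~\ref{thm:alternating} provides a color-preserving isomorphism of Hasse diagrams. Every edge goes from color $1$ up to color $2$, so this is an isomorphism of posets.
\end{proof}

The following consequence contains the theorem of Liu and Weselcouch on series-parallel posets \cite[Theorem 5.2]{LW2}, which is the case in which every building block is a single point.

\begin{cor}
Suppose that $P$ is built from bipartite tree posets by disjoint unions and ordinal sums. Then $P$ is determined by $\KP$ among all finite posets.
\end{cor}

\begin{proof}
By parts (b) and (c) of Lemma~\ref{lem:known}, the class of posets determined by their generating functions is closed under both operations. Now apply Theorem~\ref{thm:main}.
\end{proof}

For an orientation $G$ of a simple graph, the \emph{chromatic quasisymmetric function} \cite{Ellzey, ShareshianWachs} is
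\[X_G(\x;q) = \sum_{\theta} q^{\operatorname{asc}(\theta)} \prod_{v} x_{\theta(v)}.\]
Here $\theta$ ranges over the proper colorings of $G$ by positive integers, and $\operatorname{asc}(\theta)$ is the number of edges $v \to w$ with $\theta(v) < \theta(w)$. Setting $q=1$ gives Stanley's chromatic symmetric function.

\begin{cor}\label{cor:chromatic}
Let $G$ be a tree, oriented so that every vertex is a source or a sink, and let $H$ be any orientation of a simple graph. If $X_G(\x;q) = X_H(\x;q)$, then $G \cong H$.
\end{cor}

\begin{proof}
Let $n$ be the number of vertices. Setting $q=1$ shows that $H$ has the chromatic polynomial of a tree, so $H$ is a tree. Viewing $G$ and $H$ as tree posets, the coefficients of $q^{n-1}$ are $\Kbar_G(\x)$ and $\Kbar_H(\x)$, as observed in \cite{AlexanderssonSulzgruber, ADM}. The result follows from Lemma~\ref{lem:known}(a) and Theorem~\ref{thm:main}.
\end{proof}

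\section{Arbitrary orientations}
Finally, we apply Theorem~\ref{thm:colored} to tree posets with chains of any length. For a colored poset $P$, regard the colors as weights and define the quasisymmetric function
\[K_{P,\kappa}(\x) = \sum_\theta \prod_{p \in P} x_{\theta(p)}^{\kappa(p)},\]
where $\theta$ ranges over the order-preserving maps from $P$ to $\Z^+$. When all weights are $1$, this is $\KP$.

Every tree poset has a unique \emph{rank function} $\rho \colon P \to \Z^+$ that takes the value $1$ and satisfies $\rho(q) = \rho(p) + 1$ whenever $q$ covers $p$.

\begin{thm}\label{thm:weighted}
Let $P$ and $Q$ be tree posets with proper colorings $\kappa$ and $\kappa'$, and suppose that $K_{P,\kappa}(\x) = K_{Q,\kappa'}(\x)$. Then their Hasse diagrams are isomorphic as undirected colored trees. If $\kappa$ and $\kappa'$ take values in $\{1,2,3\}$ and agree with the rank functions modulo $3$, then $P \cong Q$.
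\end{thm}

\begin{proof}
The longest compositions in the monomial expansion of $K_{P,\kappa}(\x)$ come from the injective maps $\theta$. Their contribution is $\sum_\pi M_{(\kappa(\pi_1), \dots, \kappa(\pi_n))}$, summed over the linear extensions of $P$. Hence $W_P = W_Q$, and the first claim follows from Theorem~\ref{thm:colored}. In the second case, an edge between $p$ and $q$ has $p \prec q$ exactly when the color of $q$ is one more than the color of $p$ modulo $3$. So a color-preserving isomorphism of the Hasse diagrams preserves the order.
\end{proof}

The conjecture of Aval, Djenabou, and McNamara asserts that the weights can be dropped, and Theorem~\ref{thm:main} proves this when $P$ is bipartite. The general case remains open. One obstacle is that Proposition~\ref{prop:tau} has no direct uncolored analogue.

\begin{example}
Let $C_k$ be the $k$-element chain, and let $V$ and $\Lambda$ be the two bipartite tree posets with three elements. Then
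\[K_V(\x) + K_\Lambda(\x) = K_{C_3}(\x) + K_{C_2}(\x)K_{C_1}(\x).\]
So a linear functional on $\QSym$ that vanishes on products of non-constant homogeneous elements cannot take the same nonzero value on all three tree posets of this size.
\end{example}

An intermediate problem is to use only the bipartition of the tree, which carries no information about the orientation. By Theorem~\ref{thm:weighted}, the underlying tree is already determined in this case.

\begin{quest}
Let $P$ be a tree poset, and let $\kappa \colon P \to \{1,2\}$ be a proper coloring. Does $K_{P,\kappa}(\x)$ also determine the orientation of $P$, up to isomorphism?
\end{quest}

\end{document}
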